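\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\var}{var}

\title[Short Identities and Sharp Bounds for Plactic Monoids]{Short Identities and Sharp Tropical Bounds for Plactic Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the semigroup identities of the plactic monoid of rank $n$ with those of upper triangular tropical matrices. We give an identity of length $4n^2-4n+2$ which holds in this monoid and fails for $(n+1)\times(n+1)$ matrices; the identities previously known to do so have exponential length. We then prove that the plactic monoid of rank $n$ satisfies all identities of the $d\times d$ upper triangular tropical matrices only if $d>\floor{n^2/4}$, so that a bound of Johnson and Kambites is sharp in every rank. In particular, for $n\geq 4$ its variety is not generated by the upper triangular tropical matrices of any dimension.
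\end{abstract}

\maketitle

\section{Introduction}
The plactic monoid $\Pb_n$ of rank $n$ is the monoid of semistandard Young tableaux with entries at most $n$. Its multiplication comes from Schensted's insertion algorithm \cite{Sch}, its presentation is due to Knuth \cite{Knuth}, and its general theory was developed by Lascoux and Sch\"utzenberger \cite{LS}.

The identities of $\Pb_n$ are closely tied to those of the semigroups $UT_d(\T)$ of upper triangular tropical matrices. Kubat and Okni\'nski \cite{KO} found an identity for $\Pb_3$. Izhakian \cite{IzhPlactic} and Cain, Klein, Kubat, Malheiro and Okni\'nski \cite{CKKMO} then represented $\Pb_3$ by tropical matrices, and asked whether $\Pb_n$ and $UT_n(\T)$ always generate the same variety. Johnson and Kambites \cite{JK} constructed a faithful tropical representation in every rank and proved that
\begin{equation}\label{sandwich}
\var UT_n(\T)\ \subseteq\ \var \Pb_n\ \subseteq\ \var UT_{\floor{n^2/4}+1}(\T),
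\end{equation}
where $\var$ denotes the variety generated. This answers the question positively for $n\leq 3$.

Aird showed that the dimension on the left of \eqref{sandwich} cannot be raised, first for $n=4$ \cite{Aird1} and then in general \cite{Aird2}. The main theorem of \cite{Aird2} gives identities for $\Pb_n$, the shortest having length of order $2^nn^2$, some of which fail in $UT_{n+1}(\T)$. It follows that $\var\Pb_n=\var UT_d(\T)$ is possible only for $d=n$. Whether this equality holds for any $n\geq4$ is \cite[Question 4.6]{Aird2}, the case $n=4$ being part of \cite[Question 4.8]{JK}. Johnson and Malheiro \cite{JM} have recently recorded the problem as still open.

We strengthen Aird's results in two ways. First, we bring the length down from exponential to quadratic. Theorem~\ref{short} states that
\[ (ba^{n-1})^{n-1}\,a\,(a^{n-1}b)^{n-1}=(ba^{n-1})^{n-1}\,b\,(a^{n-1}b)^{n-1} \]
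becomes, on substituting $ab$ for $a$ and $ba$ for $b$, an identity which holds in $\Pb_n$ and fails in $UT_{n+1}(\T)$. Second, we prove in Theorem~\ref{sharp} that some two-variable identity holds in $UT_{\floor{n^2/4}}(\T)$ and fails in $\Pb_n$. Thus the dimension on the right of \eqref{sandwich} cannot be lowered. This determines every containment between $\var\Pb_n$ and $\var UT_d(\T)$, and gives a negative answer to the question above for every $n\geq4$.

Section~\ref{prelim} fixes notation and collects two facts about triangular matrices. In Section~\ref{rep} we express the entries of the Johnson--Kambites representation as maxima over interlacing arrays, and use this to bound them on powers of a word. Section~\ref{identities} deduces the short identities. In Section~\ref{varieties} we construct the identity which fails in $\Pb_n$ and draw the consequences for varieties.

\section{Preliminaries}\label{prelim}
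Throughout, $n\geq2$ and $[i]=\{1,\dots,i\}$, with $[0]=\emptyset$. The free monoid and free semigroup on $\Sigma$ are $\Sigma^*$ and $\Sigma^+$. A word $w$ has length $|w|$ and $p$th letter $w_p$. We write $|w|_i$ for the number of occurrences of the letter $i$, and put $|w|_N=\sum_{i\in N}|w|_i$ for $N\subseteq\Sigma$. The \emph{content} of $w$ is the vector $(|w|_i)_{i\in\Sigma}$. For $w\in\{a,b\}^*$ and words $x,y$, the word $w[x,y]$ is obtained by substituting $x$ for $a$ and $y$ for $b$.

A semigroup \emph{satisfies} the identity $u=v$, where $u,v\in\Sigma^+$, if $u$ and $v$ have the same image under each morphism from $\Sigma^+$ into it. The variety it generates consists of the semigroups satisfying all of its identities. The monoid $\Pb_n$ is the quotient of $[n]^*$ by the Knuth relations $yzx=yxz$ for $x<y\leq z$ and $zxy=xzy$ for $x\leq y<z$.

The tropical semiring $\T$ is $\R\cup\{-\infty\}$, with maximum as its sum and addition as its product. The semigroup $UT_d(\T)$ consists of the $d\times d$ matrices over $\T$ with $-\infty$ below the diagonal; it embeds in $UT_{d+1}(\T)$. We order matrices entrywise, and note that multiplication preserves this order.

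The $(x,y)$ entry of a product $A_1\cdots A_g$ is the largest \emph{weight} $\sum_l (A_l)_{x_{l-1},x_l}$ of a \emph{path} $x=x_0,x_1,\dots,x_g=y$. The $l$th step of the path is a \emph{loop} if $x_{l-1}=x_l$. In $UT_m(\T)$, a path of finite weight has at most $m-1$ steps which are not loops. The next lemma uses the familiar device of moving loops to a heaviest node (compare \cite{IzhTri,Aird2}).

\begin{lemma}\label{loops}
Let $A,B\in UT_m(\T)$ have the same diagonal.
\begin{enumerate}[(i)]
\item For all $x,y\in[m]$ there is a finite set of real affine functions whose maximum at each integer $g\geq m$ is $(A^g)_{x,y}$. (An empty maximum is $-\infty$.)
\item $A^{2m+1}\leq A^mBA^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g\geq m$. A path of finite weight for $A^g$ has a loop, and its weight does not decrease if all its loops are moved to a node of the path with largest diagonal entry. A path of the resulting form is determined by its set of nodes and the node carrying the loops. For each such choice the weight is affine in $g$, which gives (i). If $g=2m+1$, then the middle step of such a path is a loop, and so has the same weight in $B$ as in $A$. This gives (ii).
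\end{proof}

\begin{lemma}[Aird \cite{Aird1}]\label{factor}
Let $u,v\in\{a,b\}^+$. If some word of length $n$ is a factor of $u$ and not of $v$, then $UT_{n+1}(\T)$ does not satisfy $u[ab,ba]=v[ab,ba]$.
\end{lemma}

\section{The Plactic Representation}\label{rep}
For $S,T\subseteq[n]$ we write $S\leq T$ if $|S|=|T|$ and, for each $l$, the $l$th smallest element of $S$ is at most the $l$th smallest element of $T$. For sets of equal size this is equivalent to $|S\cap[i]|\geq|T\cap[i]|$ for all $i$. The order interval is denoted by $[S,T]$.

\begin{theorem}[{\cite[Lemma 2.2 and Theorem 2.9]{JK}}]\label{JKrep}
There is a semigroup morphism $\rho$ from $[n]^*$ to the tropical matrices indexed by the subsets of $[n]$ such that two words have the same image exactly when they are equal in $\Pb_n$. The entry $\rho(w)_{S,T}$ is $-\infty$ unless $S\leq T$, in which case
\begin{equation}\label{chains}
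\rho(w)_{S,T}=\max_{S\leq S_1\leq\cdots\leq S_{|w|}\leq T}\ |\{p : w_p\in S_p\}|.
\end{equation}
\end{theorem}

In \cite{JK} sets are attached only to the letters being counted; repeating sets gives the form \eqref{chains}. Observe that $\rho(w)_{N,N}=|w|_N$. There is also a duality. Let $S^*$ be the image of $S$ under $i\mapsto n+1-i$, and let $w^*$ be the reversal of the image of $w$. Then \eqref{chains} gives
\begin{equation}\label{dual}
\rho(w^*)_{T^*,S^*}=\rho(w)_{S,T}.
\end{equation}

The following inequality is the one-edge case of Aird's path-splitting lemma. We recall the argument.

\begin{lemma}[{\cite[Lemma 3.8]{Aird2}}]\label{split}
If $w\in[n]^*$ and $N\in[S,T]$, then
\[\rho(w)_{S,T}+|w|_N\leq\rho(w)_{S,N}+\rho(w)_{N,T}.\]
\end{lemma}
\begin{proof}
Take a chain $(S_p)$ attaining \eqref{chains}. Regarding sets as increasing sequences, let $S_p\wedge N$ and $S_p\vee N$ be the termwise minimum and maximum. These form chains in $[S,N]$ and $[N,T]$ respectively, and each letter lies in as many of the two sets $S_p\wedge N$, $S_p\vee N$ as of the two sets $S_p$, $N$.
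\end{proof}

It will be convenient to describe a chain by the times at which an element moves from $i$ to $i+1$. This is a version of the standard passage from non-intersecting paths to interlacing partitions.

\begin{definition}
Let $S\leq T$, and put $h_i=|S\cap[i]|-|T\cap[i]|$ for $0\leq i\leq n$. An \emph{$(S,T)$-array} is a family $t$ of non-negative integers $t_{j,i}$, with rows $j\geq1$ and columns $0\leq i\leq n$, such that $t_{j,i}=0$ whenever $j>h_i$ and, for all $j\geq1$ and $i\in[n]$,
\begin{equation}\label{interlace}
\begin{aligned}
t_{j+1,i}&\leq t_{j,i-1}\leq t_{j,i}&&\text{if } i\notin T,\\
t_{j+1,i-1}&\leq t_{j,i}\leq t_{j,i-1}&&\text{if } i\in T.
\end{aligned}
\end{equation}
\end{definition}

For $i\in[n-1]$ and $w\in[n]^*$, let $\delta_i(w)=|w|_i-|w|_{i+1}$.

\begin{lemma}\label{arrays}
Let $w\in[n]^*$ and $S\leq T$, and put $f_i(p)=\delta_i(w_1\cdots w_p)$ for $0\leq p\leq|w|$. Then $\rho(w)_{S,T}-|w|_T$ is the maximum of
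\[ f(t)=\sum_{i=1}^{n-1}\sum_{j\geq1}f_i(t_{j,i}) \]
over all $(S,T)$-arrays $t$ with entries at most $|w|$.
\end{lemma}
\begin{proof}
Given a chain as in \eqref{chains}, set $\eta_i(p)=|S_p\cap[i]|-|T\cap[i]|$. This identifies the chains with the families of integers such that
\[h_i\geq\eta_i(1)\geq\cdots\geq\eta_i(|w|)\geq0\]
and such that $\eta_i(p)-\eta_{i-1}(p)$ lies in $\{0,1\}$ for $i\notin T$ and in $\{-1,0\}$ for $i\in T$. Let $(t_{j,i})_{j\geq1}$ be the partition conjugate to $(\eta_i(p))_p$, so that $t_{j,i}\geq p$ if and only if $\eta_i(p)\geq j$. The conditions on $\eta_i(p)-\eta_{i-1}(p)$ become \eqref{interlace}. Since \eqref{interlace} forces the columns to be weakly decreasing, chains correspond bijectively to arrays with entries at most $|w|$. Finally,
\begin{align*}
|\{p:w_p\in S_p\}|-|w|_T&=\sum_p\bigl(\eta_{w_p}(p)-\eta_{w_p-1}(p)\bigr)\\
&=\sum_{i=1}^{n-1}\sum_p\eta_i(p)\,\delta_i(w_p)=f(t).\qedhere
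\end{align*}
\end{proof}

A chain in $[S,T]$ may have as many as $\floor{n^2/4}$ strict steps. We now show that, on a periodic word, an optimal chain can nevertheless reach a heaviest set within $n-1$ periods. The closest earlier result we know is the tableau stabilisation theorem of Ahlbach, David, Oh and Wu \cite{ADOW}, which uses lattice paths to obtain a bound of the same kind for shapes of tableaux. Here we need it for every entry of $\rho$.

\begin{lemma}\label{stable}
Let $x\in[n]^+$ and $S\leq T$.
\begin{enumerate}[(i)]
\item If $|x|_N\leq|x|_T$ for all $N\in[S,T]$, and $w$ is a prefix of a power of $x$, then
\[\rho(w)_{S,T}-|w|_T\leq\rho(x^{n-1})_{S,T}-|x^{n-1}|_T.\]
\item If $|x|_N\leq|x|_S$ for all $N\in[S,T]$, and $w$ is a suffix of a power of $x$, then
\[\rho(w)_{S,T}-|w|_S\leq\rho(x^{n-1})_{S,T}-|x^{n-1}|_S.\]
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{dual} we need only prove (i). Let $\ell=|x|$, $k=|T|$ and $s=\min(k,n-k)$, so that $h_i\leq s$ for all $i$. Take the functions $f_i$ of Lemma~\ref{arrays} for the word $x$, and extend them to $\Z$ by $f_i(p+\ell)=f_i(p)+\delta_i(x)$. These restrict to the corresponding functions for $w$ and for $x^{n-1}$. It therefore suffices to turn any $(S,T)$-array $t$ into one with entries at most $(n-1)\ell$ without decreasing $f(t)$.

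We treat separately each maximal run $\alpha,\dots,\beta-1$ of columns $i$ with $h_i>0$. Since $h_{\alpha-1}=h_\beta=0$, we have $\alpha\notin T$ and $\beta\in T$. If $\alpha\leq i<i'\leq\beta$ with $i\notin T$ and $i'\in T$, then $(T\setminus\{i'\})\cup\{i\}$ lies in $[S,T]$, and so $|x|_i\leq|x|_{i'}$. Define
\[\theta_i=\max\{|x|_l:\alpha\leq l\leq i,\ l\notin T\}\quad(\alpha\leq i<\beta),\qquad\theta_\beta=|x|_\beta,\]
and $\kappa_i=|x|_i-\theta_i$. Then $\theta_\alpha\leq\cdots\leq\theta_\beta$ and $\kappa_\alpha=\kappa_\beta=0$, while $\kappa_i\leq0$ for $i\notin T$ and $\kappa_i\geq0$ for $i\in T$. For $\alpha\leq i<\beta$ put
\[g_i(p)=f_i(p)+(\theta_{i+1}-\theta_i)p/\ell,\]
so that $g_i(p+\ell)=g_i(p)+\kappa_i-\kappa_{i+1}$.

Call an integer vector $\sigma=(\sigma_\alpha,\dots,\sigma_{\beta-1})$ a \emph{zigzag} if, for $\alpha<i<\beta$, the step $\sigma_i-\sigma_{i-1}$ is non-negative when $i\notin T$ and non-positive when $i\in T$. Let $G(\sigma)=\sum_ig_i(\sigma_i)$. Adding $\ell$ to each of $\sigma_i,\dots,\sigma_{\beta-1}$ changes $G$ by $\kappa_i$. Hence adding $\ell$ to every coordinate leaves $G$ unchanged, and any step of absolute value at least $\ell$ can be shortened by $\ell$ without decreasing $G$. Only finitely many zigzags have all steps shorter than $\ell$ and least coordinate in $[0,\ell)$, so one of these, say $\pi$, maximises $G$ over all zigzags. At most $n-k-1$ steps of $\pi$ are positive and at most $k-1$ are negative. Therefore
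\[0\leq\pi_i\leq\max(k,n-k)\,\ell=(n-s)\ell.\]

For $j\in[s]$ let $\pi^{(j)}_i=\pi_i+(s-j)\ell$. Each $\pi^{(j)}$ maximises $G$ and has coordinates in $[0,(n-1)\ell]$. Define
\[t'_{j,i}=\min(t_{j,i},\pi^{(j)}_i)\qquad(j\in[s],\ \alpha\leq i<\beta),\]
and leave the other entries of $t$ unchanged. We claim that $t'$ is an array. As the steps of $\pi$ are shorter than $\ell$, the numbers $\pi^{(j)}_i$ satisfy those inequalities \eqref{interlace} with $\alpha<i<\beta$ which involve only the first $s$ rows, and hence so do the minima $t'_{j,i}$. Every other inequality involving a changed entry compares it with an entry that is required to be zero, and survives because $0\leq t'_{j,i}\leq t_{j,i}$. This proves the claim.

The vector $\sigma=(t_{j,i})_{\alpha\leq i<\beta}$ is a zigzag, and zigzags are closed under coordinatewise minimum $\wedge$ and maximum $\vee$. Thus, for $j\in[s]$,
\[G(\sigma\wedge\pi^{(j)})=G(\sigma)+G(\pi^{(j)})-G(\sigma\vee\pi^{(j)})\geq G(\sigma).\]
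Each function $f_i-g_i$ is weakly decreasing and no entry has increased, so $f(t')\geq f(t)$.
\end{proof}

\section{Short Plactic Identities}\label{identities}
The identities of this section come from applying the next lemma at two different scales, once in each direction.

\begin{lemma}\label{compare}
Let $x,y,z,z'\in[n]^+$, where $x$ and $y$ have proportional contents and $z$ and $z'$ have equal contents. Suppose that $w=x^{n-1}zy^{n-1}$ is both a prefix of a power of $x$ and a suffix of a power of $y$. Then $\rho(w)\leq\rho(x^{n-1}z'y^{n-1})$.
\end{lemma}
\begin{proof}
Let $S\leq T$, and choose $N\in[S,T]$ maximising $|x|_N$, and hence also $|y|_N$. By Lemma~\ref{split}, followed by Lemma~\ref{stable} on $[S,N]$ and on $[N,T]$,
\begin{align*}
\rho(w)_{S,T}-|w|_N&\leq\bigl(\rho(w)_{S,N}-|w|_N\bigr)+\bigl(\rho(w)_{N,T}-|w|_N\bigr)\\
&\leq\rho(x^{n-1})_{S,N}-|x^{n-1}|_N+\rho(y^{n-1})_{N,T}-|y^{n-1}|_N.
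\end{align*}
Since $|w|_N-|x^{n-1}|_N-|y^{n-1}|_N=|z|_N=\rho(z')_{N,N}$, we obtain
\[\rho(w)_{S,T}\leq\rho(x^{n-1})_{S,N}+\rho(z')_{N,N}+\rho(y^{n-1})_{N,T}\leq\rho(x^{n-1}z'y^{n-1})_{S,T}.\qedhere\]
\end{proof}

\begin{theorem}\label{short}
Let
\[u_n=(ba^{n-1})^{n-1}\,a\,(a^{n-1}b)^{n-1},\qquad v_n=(ba^{n-1})^{n-1}\,b\,(a^{n-1}b)^{n-1}.\]
Then $u_n[x,y]=v_n[x,y]$ in $\Pb_n$ whenever $x,y\in[n]^*$ have the same content. The identity $u_n[ab,ba]=v_n[ab,ba]$, whose sides have length $4n^2-4n+2$, holds in $\Pb_n$ and fails in $UT_{n+1}(\T)$.
\end{theorem}
\begin{proof}
We may assume that $x$ and $y$ are non-empty. Applying Lemma~\ref{compare} to the word $x^{2n-1}$ gives $\rho(x^{2n-1})\leq\rho(x^{n-1}yx^{n-1})$. As $v_n$ arises from $u_n$ on replacing the central factor $a^{2n-1}$ by $a^{n-1}ba^{n-1}$, it follows that $\rho(u_n[x,y])\leq\rho(v_n[x,y])$.

On the other hand, $v_n=(ba^{n-1})^{2n-2}b=b(a^{n-1}b)^{2n-2}$. So $v_n[x,y]$ is a prefix of a power of $yx^{n-1}$ and a suffix of a power of $x^{n-1}y$. Lemma~\ref{compare}, applied with these two periods, shows that replacing the central $y$ by $x$ does not decrease $\rho$. That is, $\rho(v_n[x,y])\leq\rho(u_n[x,y])$.

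The first assertion now follows from Theorem~\ref{JKrep}. The words $xy$ and $yx$ always have the same content, so the identity holds in $\Pb_n$. It fails in $UT_{n+1}(\T)$ by Lemma~\ref{factor}, because $a^n$ is a factor of $u_n$ and not of $v_n$.
\end{proof}

\begin{remark}
For $n=6$ the length is $122$, against $1298$ in \cite[Remark 4.2]{Aird2}. By \eqref{sandwich}, the identity also holds in $UT_n(\T)$. The earlier general constructions for that semigroup which we know of, such as those in \cite{IzhTri,Okn}, have exponential length.
\end{remark}

\section{Plactic Varieties}\label{varieties}
This section is devoted to the following theorem and its consequences.

\begin{theorem}\label{sharp}
There is an identity in two variables which holds in $UT_{\floor{n^2/4}}(\T)$ and fails in $\Pb_n$.
\end{theorem}

We fix the notation
\[k=\floor{n/2},\qquad c=n-k,\qquad m=kc=\floor{n^2/4},\qquad r_j=n-2j+1\quad(j\in[k]),\]
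and note that $r_1+\cdots+r_k=m$.

Here is the idea. Both sides of the identity are products of blocks, each carrying at most $n-1$ marks. A suitable entry of $\rho$ locates the first block with at least $r_k$ marks, then the next block with at least $r_{k-1}$ marks, and so on, using $m$ marks in all. The two sides differ only in the last block located. A path in $UT_m(\T)$ can make use of only $m-1$ marks, and we space the blocks so that such a path never needs this last block.

\subsection{The positions of the marks}
Let $F=[n-1]$. For $j\in[k]$, let $\mathcal Q_j$ be the list formed by enumerating the subsets of $F$ with fewer than $r_j$ elements, and repeating this enumeration $m$ times. Let $P_1,\dots,P_z$ be the terms of the concatenated list
\[\mathcal Q_k,\ F,\ \mathcal Q_{k-1},\ F,\ \dots,\ \mathcal Q_1,\ F.\]
Put $Z=2^z$, $K=3mZ$ and $L=K^mZ$. For $p\in[L]$ define
\[J_p=\begin{cases}P_\nu&\text{if $p=2^\nu$ with $1\leq\nu<z$,}\\F&\text{if $Z$ divides $p$,}\\\emptyset&\text{otherwise.}\end{cases}\]
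Let $\omega_j=2^\nu$, where $P_\nu$ is the term $F$ following $\mathcal Q_j$, and let $\omega_{k+1}=0$. Then $\omega_k<\cdots<\omega_1=Z$ and, for $j\in[k]$,
\begin{equation}\label{few}
J_{\omega_j}=F,\qquad |J_p|<r_j\quad\text{whenever }\omega_{j+1}<p<\omega_j.
\end{equation}

A \emph{pattern} is a sequence $(I_1,\dots,I_s)$ of non-empty subsets of $F$ with $\sum_i|I_i|<m$; in particular $s<m$. A \emph{placement} of the pattern is a sequence $p_1<\cdots<p_s$ in $[L]$ with $I_i\subseteq J_{p_i}$ for all $i$.

\begin{lemma}\label{early}
Every pattern has a placement whose terms are all less than $Z$.
\end{lemma}
\begin{proof}
Place the sets in order in $\mathcal Q_k$, one in each repetition of the enumeration, until a set of size at least $r_k$ is met. Place that set at $\omega_k$, and continue in the same way with $\mathcal Q_{k-1}$, and so on. To use $\omega_1=Z$, the pattern would need $k$ different terms of sizes at least $r_k,\dots,r_1$, and these sizes add up to $m$.
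\end{proof}

\begin{lemma}\label{convex}
Let $p$ be a placement of a pattern $(I_1,\dots,I_s)$, and let $\psi\colon\R^s\to\R$ be affine. Then the pattern has a placement $\hat p$, with no term equal to $Z$, such that $\psi(\hat p)\geq\psi(p)$.
\end{lemma}
\begin{proof}
We may suppose that $Z$ is a term of $p$. As $s<m$, there is a number $E=K^\nu Z$ with $0\leq\nu<m$ such that no term of $p$ lies in $(E,KE]$. We shall leave the terms above $KE$ fixed and move the others within $[1,KE]$. Discarding the fixed terms, we may therefore assume that $Z\leq p_s\leq E$. Give every placement a zeroth term $0$, call $p_i-p_{i-1}$ its $i$th \emph{gap}, and write $\psi(p)=\lambda_0+\sum_{i=1}^s\lambda_i(p_i-p_{i-1})$.

Let $q$ be a placement given by Lemma~\ref{early}, and let $l\geq0$ be the largest index with $p_l\leq q_l$. Then $l<s$, and
\[p'=(p_1,\dots,p_l,q_{l+1},\dots,q_s)\]
is a placement with all terms less than $Z$. We claim that
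\[\gamma_i=(p_i-p_{i-1})-(p'_i-p'_{i-1})\]
is a positive integer for every $i>l$. For $i=l+1$ this says that $q_i<p_i$. Let $i>l+1$. If $p_i\leq Z$, then $p_{i-1}$ and $q_i$ are powers of two smaller than the power of two $p_i$, so $p_i-p_{i-1}\geq p_i/2\geq q_i$. If $p_i>Z$, then $p_i-p_{i-1}\geq Z>q_i$. Since $q_{i-1}>0$, the claim follows.

If $\psi(p')\geq\psi(p)$, take $\hat p=p'$. Otherwise $\mu=\max_{i>l}\lambda_i$ is positive. As $\sum_{i>l}\gamma_i=p_s-q_s\leq E$, we have
\[0<\psi(p)-\psi(p')=\sum_{i>l}\lambda_i\gamma_i\leq\mu E.\]
If $\lambda_i<0$ for some $i>l$, then the same sum is at most $\lambda_i+\mu E$. Hence $\lambda_i>-\mu E$ for all $i>l$. Choose $i_0>l$ with $\lambda_{i_0}=\mu$, and set
\[\hat p_i=p'_i\quad(i<i_0),\qquad\hat p_i=KE-(s-i)Z\quad(i\geq i_0).\]
The new terms are multiples of $Z$ in $(Z,KE]$, so $\hat p$ is a placement avoiding $Z$. In passing from $p'$ to $\hat p$, the gap with index $i_0$ grows by at least $KE-mZ$, and each later gap grows by an amount between $0$ and $Z$. Therefore
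\[\psi(\hat p)-\psi(p')\geq\mu(KE-mZ)-m\mu EZ\geq\mu E\geq\psi(p)-\psi(p').\qedhere\]
\end{proof}

\subsection{The identity}
Let $R=n^2Z$, and define $\xi\in\Z^{n-1}$ by
\[\xi_i=R^{\min(i,n-i)}\quad(i\neq c),\qquad\xi_c=-1-\sum_{i\neq c}\xi_i.\]
Put $\Lambda_0=(n-1)(m+1)$, $\Delta=2m\Lambda_0|\xi_c|$ and $\Lambda=\Delta+1$. Note that $\Lambda\geq\Lambda_0+m$. We use three words of the same content,
\[e=abab,\qquad e_+=aabb,\qquad e_-=abba.\]
For $J\subseteq F$, the \emph{block} $W_J$ is the following product of $\Lambda$ of these words:
\[W_J=e^me_1\,e^me_2\cdots e^me_{n-1}\,e^{\Lambda-\Lambda_0},\qquad
e_l=\begin{cases}e&\text{if }l\notin J,\\e_-&\text{if $l\in J$ and $l<k$,}\\e_+&\text{if $l\in J$ and $l\geq k$.}\end{cases}\]
The factors $e_l$ with $l\in J$ are its \emph{marks}, called \emph{negative} or \emph{positive} according as they equal $e_-$ or $e_+$. To \emph{erase} a mark is to replace it by $e$. Let
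\[u=W_{J_1}W_{J_2}\cdots W_{J_L},\]
and let $v$ be obtained from $u$ by erasing all marks in the $Z$th block.

The proof of the next lemma is in the spirit of the polyhedral description of the identities of $UT_m(\T)$ in \cite{DJK,JT}, although it does not rely on that description.

\begin{lemma}\label{holds}
The identity $u=v$ holds in $UT_m(\T)$.
\end{lemma}
\begin{proof}
Let $\varphi\colon\{a,b\}^+\to UT_m(\T)$ be a morphism. The images of $e$, $e_+$ and $e_-$ have the same diagonal, and in a block each mark has $e^m$ on either side. By Lemma~\ref{loops}(ii), erasing marks from a product of blocks cannot increase any entry of its image. In particular $\varphi(v)\leq\varphi(u)$.

Suppose that $\varphi(u)_{x,y}$ is finite. Regard $\varphi(u)$ as a product of copies of $\varphi(e)$, $\varphi(e_+)$ and $\varphi(e_-)$, and take a path of maximum weight from $x$ to $y$. Erase each mark at which the path takes a loop. The weight of the path is unchanged, and at most $m-1$ marks remain. They determine a pattern $(I_1,\dots,I_s)$ and a placement $p$ of it.

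For any placement $q$ of this pattern, let $U(q)$ be the product of $L$ blocks in which the $q_i$th block is $W_{I_i}$ for each $i$, and all other blocks are $W_\emptyset$. We have just seen that $\varphi(u)_{x,y}\leq\varphi(U(p))_{x,y}$. The word $U(q)$ consists of a fixed sequence of marks, separated and flanked by powers of $e$ whose exponents are at least $m$ and are affine functions of $q$. Expanding the matrix product and using Lemma~\ref{loops}(i), we see that $q\mapsto\varphi(U(q))_{x,y}$ is a maximum of finitely many affine functions. Apply Lemma~\ref{convex} to one which attains the maximum at $p$. This yields a placement $\hat p$ avoiding $Z$ with $\varphi(U(p))_{x,y}\leq\varphi(U(\hat p))_{x,y}$. Since $U(\hat p)$ is obtained from $v$ by erasing marks, $\varphi(u)_{x,y}\leq\varphi(v)_{x,y}$.
\end{proof}

\subsection{The substitution}
For $i\in[n-1]$ consider the decreasing words
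\[C_i=i\,(i-1)\cdots1,\qquad\bar C_i=n\,(n-1)\cdots(i+1).\]
We have $\delta_i(C_i)=1$ and $\delta_i(\bar C_i)=-1$, and $\delta_l$ vanishes on both words for $l\neq i$. On prefixes of these words every $\delta_l$ is non-positive, except that $\delta_i=1$ on the non-empty prefixes of $C_i$.

For $\zeta\in\Z^{n-1}$, let $\langle\zeta\rangle$ be the product over $i=1,\dots,n-1$ of $C_i^{\zeta_i}$ if $\zeta_i\geq0$, and of $\bar C_i^{-\zeta_i}$ if $\zeta_i<0$. Then $\delta_i(\langle\zeta\rangle)=\zeta_i$, and $\delta_i\leq\max(0,\zeta_i)$ on each prefix of $\langle\zeta\rangle$.

Put $\Omega=2\Lambda L\,|\langle\xi\rangle|$ and $H=2m\Omega+1$. Define $\varepsilon\in\Z^{n-1}$ by $\varepsilon_i=1$ for $i\leq c$ and $\varepsilon_i=-1$ for $i>c$. Let $B_i=C_i^{2H}\bar C_i^{2H}$, and set
\begin{equation}\label{subst}
x=(B_cB_{c-1}\cdots B_1)(B_{c+1}B_{c+2}\cdots B_{n-1})\,\langle H\varepsilon\rangle,\qquad y=\langle-H\varepsilon\rangle\langle\xi\rangle.
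\end{equation}

Let $w$ be $u$ or $v$, and let $f_i$ be the functions of Lemma~\ref{arrays} for the word $w[x,y]$. Write $f_i=f_i'+f_i''$, where $f_i''$ is the contribution of the letters in the factors $\langle\xi\rangle$, and $f'_i$ is that of all other letters. There are $2\Lambda L$ such factors, so $|f''_i|\leq\Omega$.

The \emph{height} of a prefix $w'$ of $w$ is $|w'|_a-|w'|_b$; it always lies between $-1$ and $2$. The height of an occurrence of $a$ is the height of the prefix preceding it. Each positive mark contains exactly one $a$ of height $1$, each negative mark contains exactly one $a$ of height $-1$, and all other occurrences of $a$ have height $0$. Call a position $\tau$, where $0\leq\tau\leq|w[x,y]|$, \emph{$i$-good} if the prefix of $w[x,y]$ of length $\tau$ ends strictly inside the factor $B_i$ of the image of an $a$ of height $\varepsilon_i$. Such a position belongs to a mark, which is positive if $i\leq c$ and negative if $i>c$.

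\begin{lemma}\label{good}
If $\tau$ is not $i$-good, then $f'_i(\tau)\leq2H$. If $\tau$ is $i$-good and belongs to the $p$th block, then $f'_i(\tau)\leq3H$, with equality at the midpoint of $B_i$, and
\[|f''_i(\tau)-2\Lambda(p-1)\xi_i|\leq\Delta/m.\]
\end{lemma}
\begin{proof}
At the end of the image of a prefix of height $\eta$ we have $f'_i=H\varepsilon_i\eta\leq2H$. Inside a factor $\langle\pm H\varepsilon\rangle$ or $\langle\xi\rangle$, the function $f_i'$ is at most the larger of its values at the two ends, and so at most $2H$. Now consider the image of an $a$ of height $\eta\in\{-1,0,1\}$. Inside $B_l$ with $l\neq i$ we have $f'_i\leq H\varepsilon_i\eta$. Inside $B_i$ we have $f'_i\leq H\varepsilon_i\eta+2H$, with equality at the midpoint. This proves the statements about $f'_i$.

At an $i$-good position, $f''_i$ is $\xi_i$ times the number of preceding occurrences of $b$. This number exceeds $2\Lambda(p-1)$ by an amount between $0$ and $2\Lambda_0$, and $2\Lambda_0|\xi_i|\leq2\Lambda_0|\xi_c|=\Delta/m$.
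\end{proof}

From now on, let $S=[k]$ and $T=\{c+1,\dots,n\}$, so that $h_i=\min(i,n-i)$. The entries of an $(S,T)$-array which are not required to vanish are the $t_{j,i}$ with $j\in[k]$ and $i\in D_j=\{j,\dots,n-j\}$. We call these entries \emph{free}. There are $r_j$ of them in row $j$, and $m$ in all. Each $D_j$ contains $c$, and by \eqref{interlace} each row weakly increases up to column $c$ and weakly decreases from there.

Say that an array $t$ is \emph{good for $w$} if each free entry $t_{j,i}$ is an $i$-good position of $w[x,y]$. In that case let $p_{j,i}$ be the number of the block to which $t_{j,i}$ belongs, and define the \emph{cost} of $t$ by
\begin{equation}\label{cost}
\Gamma(t)=-\sum_{j=1}^k\sum_{i\in D_j}\xi_ip_{j,i}
=\sum_{j=1}^k\Bigl(\chi_j\,p_{j,c}+\sum_{i\in D_j\setminus\{c\}}\xi_i(p_{j,c}-p_{j,i})\Bigr),
\end{equation}
where
\[\chi_j=-\sum_{i\in D_j}\xi_i=1+2(R+\cdots+R^{j-1}).\]
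We have $1\leq\chi_j\leq nR^{j-1}$, and every term on the right of \eqref{cost} is non-negative. Let $\Gamma_0=\sum_{j=1}^k\chi_j\omega_j$.

\begin{lemma}\label{costs}
\leavevmode
\begin{enumerate}[(i)]
\item Some array $t^0$ is good for $u$, has cost $\Gamma_0$, and satisfies $f'_i(t^0_{j,i})=3H$ at every free entry.
\item Every array which is good for $v$ has cost at least $\Gamma_0+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The $\omega_j$th block of $u$ is $W_F$. For $i\in D_j$, let $t^0_{j,i}$ be the $i$-good midpoint of $B_i$ in the mark $e_{k-1+i}$ of this block if $i\leq c$, and in its mark $e_{n-i}$ if $i>c$. Each row increases up to column $c$ and then decreases, and the free entries of row $j+1$ are smaller than those of row $j$. Also $i\in D_{j+1}$ implies $i\pm1\in D_j$. Hence \eqref{interlace} holds. The remaining assertions follow from \eqref{cost} and Lemma~\ref{good}.

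(ii) Let $t$ be good for $v$. We begin with two observations.

First, the $r_j$ free entries of row $j$ belong to different marks. Indeed, if $j\leq i<c$, then $t_{j,i}\leq t_{j,i+1}$, whereas $B_{i+1}$ precedes $B_i$ in \eqref{subst}. So $t_{j,i+1}$ belongs to a strictly later positive mark than $t_{j,i}$. If $c<i<n-j$, then $t_{j,i+1}\leq t_{j,i}$, whereas $B_i$ precedes $B_{i+1}$. So $t_{j,i+1}$ belongs to a strictly earlier negative mark than $t_{j,i}$.

Second, $p_{j+1,c}<p_{j,c}$ for $j<k$. Indeed, $c+1\in D_j$, and \eqref{interlace} gives $t_{j+1,c}\leq t_{j,c+1}\leq t_{j,c}$. The first of these positions belongs to a positive mark and the second to a negative mark. Within a block the negative marks come first, so $p_{j+1,c}<p_{j,c+1}\leq p_{j,c}$.

Let $l$ be the largest index of a row whose free entries do not all belong to one block, with $l=0$ if there is no such row. For $l<j\leq k$, the first observation shows that block $p_{j,c}$ has at least $r_j$ marks. By the second observation and \eqref{few}, downward induction on $j$ gives
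\[p_{j,c}\geq\omega_j\qquad(l<j\leq k).\]
If $l=0$, then moreover $p_{1,c}>\omega_1$, since the $Z$th block of $v$ has no marks. Hence $\Gamma(t)>\Gamma_0$. If $l\geq1$, then $p_{l,i}<p_{l,c}$ for some $i\in D_l\setminus\{c\}$, so row $l$ contributes at least $\xi_i\geq R^l$ to \eqref{cost}. Since
\[R^l=n^2ZR^{l-1}>\sum_{j=1}^l\chi_j\omega_j,\]
we again have $\Gamma(t)>\Gamma_0$. As costs are integers, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
By Lemma~\ref{holds} and Theorem~\ref{JKrep}, it is enough to show that $\rho(u[x,y])_{S,T}>\rho(v[x,y])_{S,T}$. These two words have the same content. Let $V$ be the value $f(t^0)$, computed in $u[x,y]$. By Lemma~\ref{arrays}, we must show that $f(t)<V$ for every array $t$ with entries at most $|v[x,y]|$, where $f(t)$ is computed in $v[x,y]$.

Put $\chi=\chi_1+\cdots+\chi_k$. The bound $|f''_i|\leq\Omega$ and Lemmas~\ref{good} and~\ref{costs}(i) give
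\[V\geq3Hm-m\Omega\qquad\text{and}\qquad V\geq3Hm+2\Lambda(\chi-\Gamma_0)-\Delta.\]
If $t$ is not good for $v$, then Lemma~\ref{good} gives $f(t)\leq3Hm-H+m\Omega$, which is less than $V$ because $H>2m\Omega$. If $t$ is good for $v$, then Lemmas~\ref{good} and~\ref{costs}(ii) give
\[f(t)\leq3Hm+2\Lambda(\chi-\Gamma_0-1)+\Delta,\]
which is less than $V$ because $\Lambda>\Delta$.
\end{proof}

\subsection{Consequences}
We can now compare the two families of varieties completely.

\begin{corollary}\label{classification}
Let $n\geq2$ and $d\geq1$.
\begin{enumerate}[(i)]
\item $\var\Pb_n\subseteq\var UT_d(\T)$ if and only if $d>\floor{n^2/4}$.
\item The two varieties are incomparable if and only if $n<d\leq\floor{n^2/4}$.
\item The two varieties are equal if and only if $d=n\leq3$.
\end{enumerate}
In particular, $\var UT_n(\T)$ is properly contained in $\var\Pb_n$ for every $n\geq4$.
\end{corollary}
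\begin{proof}
The varieties $\var UT_d(\T)$ increase with $d$, so (i) follows from \eqref{sandwich} and Theorem~\ref{sharp}. Likewise \eqref{sandwich} and Theorem~\ref{short} recover Aird's result that $\var UT_d(\T)\subseteq\var\Pb_n$ if and only if $d\leq n$. The other statements follow, since $\floor{n^2/4}<n$ exactly when $n\leq3$.
\end{proof}

The embeddings of $\Pb_3$ in $UT_3(\T)\times UT_3(\T)$ found in \cite{CKKMO,IzhPlactic} therefore have no analogue with factors of linear size.

\begin{corollary}
If $\Pb_n$ embeds in a direct product of copies of $UT_d(\T)$, then $d>\floor{n^2/4}$.
\end{corollary}
\begin{proof}
Varieties are closed under direct products and subsemigroups, so Corollary~\ref{classification}(i) applies.
\end{proof}

Every non-trivial identity of $\Pb_n$ has length greater than $n$ by \cite{CKKMO}, while Theorem~\ref{short} gives one of quadratic length. We do not know which bound is nearer the truth.

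\begin{question}
Does $\Pb_n$ satisfy a non-trivial identity of length $o(n^2)$?
\end{question}

\end{document}
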